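\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\sm}{\setminus}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A sharp index criterion for global secondary bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

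\begin{abstract}
We show that a sum of index jumps along the trivial solutions is the only obstruction to removing a global
symmetry breaking bifurcation by a small perturbation. Simple kernels and transversality are not required, and
unbounded primary branches are allowed. A localized form of the criterion shows that, for anomalous dispersion
and all but a discrete set of forcings, every primary branch of the Lugiato-Lefever equation carries infinitely
many period-multiplying bifurcations.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the loss of symmetry along solution branches of an equation
\begin{equation}\label{eq}
  F(x,\lambda)=0,
\end{equation}
where $F$ is a compact perturbation of the identity in a real Banach space $X$ and $\lambda\in\R$. Symmetry is
described by a closed subspace $Y$ with $F(Y\times\R)\subset Y$. We are given a curve $\cT\subset Y\times\R$ of
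trivial solutions and a primary continuum $\cC\subset Y\times\R$ that bifurcates from it. In general $\cC$ cannot
be computed. The problem is to read off from the linearizations along $\cT$ whether a global branch of solutions
leaves $Y\times\R$ at some point of $\cC$.

\medskip

Our starting point is a theorem of Mandel \cite[Theorem~3]{Ma}. Let $\delta_X(z),\delta_Y(z)$ be the jumps of the
Leray-Schauder index at $z\in\cT$, computed in $X$ and in $Y$. Mandel obtains global secondary bifurcation if
$F$ is of class $C^2$, $\cC$ is bounded, the Crandall-Rabinowitz conditions hold at every point of
$\cC\cap\cT$, and $\sum_{\cC\cap\cT}\delta_X\neq0$. We improve this result in four respects.
\begin{itemize}
\item The $C^2$-regularity and the Crandall-Rabinowitz conditions are dropped. The bifurcation point lies off
  $\cT$ as soon as $F$ is $C^1$ near $\cC\cap\cT$ and $F_x$ is invertible on $X/Y$ there.
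\item The continuum may be unbounded if the index of $F_x$ on $X/Y$ has a constant value $\sigma$ far out on
  $\cC$. The condition then reads $\sum_{\cC\cap\cT}(\delta_X-\sigma\delta_Y)\neq0$.
\item The condition is also necessary. If the sum vanishes, an arbitrarily small perturbation, supported away
  from $Y\times\R$, removes all global branches (Theorem~\ref{thm:main}). For unbounded $\cC$ we prove this
  only when $\cC$ is isolated from the other symmetric continua. There is a corresponding equivalence for
  problems with a finite symmetry group (Theorem~\ref{thm:group}).
\item The criterion can be localized to compact pieces of $\cC$ (Theorem~\ref{thm:cut}). In this form it locates
  and counts secondary bifurcation points, also when the total sum is zero.
\end{itemize}

For the Lugiato-Lefever equation, four cases of secondary bifurcation were established in \cite{Ma} for one pair of
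parameters, from numerically evaluated indices. We prove a result for all parameters and all modes
(Theorem~\ref{thm:LL}). Each end of a primary branch has an explicit rotation number. If there are two ends, every
reduced fraction $j/N$ between their rotation numbers produces a global bifurcation at which the minimal period is
multiplied by exactly $N$.

\medskip

Other work on secondary bifurcation is mostly local or tied to a particular equation. Bauer, Keller and Reiss
\cite{BKR} unfold multiple eigenvalues. Breden, Sander and Wanner \cite{BSW} give local conditions at a simple
eigenvalue in terms of an invariant subspace and verify them by computer. Buffoni, Dancer and Toland \cite{BDT}
combine analyticity with Morse indices to find subharmonic Stokes waves, and Sampedro \cite{Sa} uses a Morse
index to count symmetry breaking points for a scalar Dirichlet problem. These last two arguments need a
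variational structure, which the Lugiato-Lefever equation lacks. Subharmonic branching in reversible systems was
analyzed locally by Vanderbauwhede \cite{Va}, and homotopy invariants for reversible periodic orbits are due to
Fiedler and Heinze \cite{FH}.

Two of our tools are borrowed from the theory of primary bifurcation. Complementing \eqref{eq} by a scalar
equation goes back to Ize \cite{Iz1}, see also \cite{FMP}. The use of extension theorems to show that a degree
condition is necessary is likewise an idea of Ize \cite{Iz2}.

\medskip

In Section~\ref{sec:balance} we write the theorem of Rabinowitz \cite{Ra} and Dancer \cite{Da} as a balance law for
a flux. Section~\ref{sec:sym} contains the abstract results and Section~\ref{sec:app} the application. The
perturbation needed for the necessity statements is constructed in Appendix~A, and Appendix~B discusses the
hypotheses by means of examples. For the Leray-Schauder degree we refer to \cite{De}.

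\section{On the balance law of Rabinowitz and Dancer}\label{sec:balance}

We write $E=X\times\R$ and $z=(x,\lambda)$, and $B_r(M)$ is the open $r$-neighbourhood of a set $M$. The
following standing assumptions are those of \cite{Ma}.
\begin{itemize}
\item[(A1)] $F:E\to X$ is continuous and $z\mapsto x-F(z)$ maps bounded sets to relatively compact sets.
\item[(A2)] $F$ vanishes on a closed embedded one-dimensional $C^1$-submanifold $\cT\subset E$. It is differentiable
  at the points of $\cT$, $F'$ is continuous on $\cT$, and
  \begin{equation}\label{eq:A2}
    F(z_n)=F'(z)(z_n-\bar z_n)+o(\|z_n-\bar z_n\|)\quad\text{if } z_n\to z,\ \cT\ni\bar z_n\to z.
  \end{equation}
  The set $\Xi:=\{z\in\cT:\dim\ker F'(z)\geq2\}$ of degenerate points is discrete.
\end{itemize}
Put $\Sigma:=F^{-1}(0)$ and $\cS:=\ov{\Sigma\sm\cT}$. Closed bounded subsets of $\Sigma$ are compact. Since $\Xi$ is
closed, its bounded subsets are finite.

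Let $\gamma$ be a regular parametrization of $\cT$ near $z=\gamma(0)$ and choose $\ell\in E'$ with
$\ell(\gamma'(0))>0$. If $z\notin\Xi$, then $(F'(z),\ell):E\to E$ is invertible. Given $z_n\to z$, we may choose
$\cT\ni\bar z_n\to z$ with $\ell(z_n-\bar z_n)=0$, and \eqref{eq:A2} yields
\begin{equation}\label{eq:nondeg}
  \|z_n-\bar z_n\|=O(\|F(z_n)\|).
\end{equation}
In particular $\cS\cap\cT\subset\Xi$. For any $z\in\cT$ and small $\eps>0$ we define the index jump
$$
  \delta(z):=\ind\big(F'(\gamma(\eps)),\ell\big)-\ind\big(F'(\gamma(-\eps)),\ell\big).
$$
It does not depend on $\ell$, because the admissible functionals form a convex set, and it does not change if $\gamma$
and $\ell$ are both reversed. For $\ell(x,\lambda)=\lambda-\xi(x)$, a shear turns $(F',\ell)$ into a triangular
operator with diagonal entries $F_x+F_\lambda\xi$ and $1$. So $\delta(z)$ is the number $\delta^*(z;\xi)$ of
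\cite{Ma}, for every transverse direction $\xi$.

\medskip

Let $W\subset\Sigma$ be relatively open and let $g\in C(W)$ have a compact zero set. Choose a bounded open
$U\supset g^{-1}(0)$ with $\ov U\cap\Sigma\subset W$ and a bounded continuous extension $\hat g$ of
$g|_{\ov U\cap\Sigma}$ to $E$. The \emph{flux} of $W$ through $\{g=0\}$ is
$$
  \Phi(g,W):=\deg\big((F,\hat g),U,0\big).
$$
By excision and linear homotopies it is independent of the choices and has the following properties.
\begin{itemize}
\item[(F1)] If finitely many disjoint open sets $W_i\subset W$ cover $g^{-1}(0)$, then
  $\Phi(g,W)=\sum_i\Phi(g,W_i)$.
\item[(F2)] If $\{z\in W:g_0(z)g_1(z)\leq0\}$ is compact, then $\Phi(g_0,W)=\Phi(g_1,W)$.
\end{itemize}
Moreover $\Phi(-g,W)=-\Phi(g,W)$.

\begin{prop}\label{prop:balance}
Assume (A1),(A2). Let $g\in C(\cS\cup\Xi)$ have no zero in $\Xi$ and let $\{g\leq0\}$ be compact. Then
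$$
  \Phi(g,\Sigma\sm\cT)+\sum_{z\in\Xi,\ g(z)<0}\delta(z)=0 .
$$
\end{prop}
\begin{proof}
Around the finitely many $z\in\Xi$ with $g(z)<0$ choose disjoint short arcs $\gamma_z([-\eps,\eps])$ and functionals
$\ell_z$ as above. Extend $g$ continuously to $\Sigma=\cS\cup\cT$ so that it is negative inside these arcs, positive on
the part of $\cT$ outside them, and equal to $\pm\ell_z(\,\cdot-\gamma_z(\pm\eps))$ near the end points. Comparison
with the constant $1$ in (F2) gives $\Phi(g,\Sigma)=0$. Near the end points we have $\Sigma=\cT$, so by the
Leray-Schauder index formula they contribute $\pm\ind(F'(\gamma_z(\pm\eps)),\ell_z)$. Now apply (F1).
\end{proof}

Taking for $g$ a function with values $\pm1$, we see that $\delta(z)\neq0$ implies $z\in\cS$, and that the jumps add
up to zero on every compact open subset of $\cS$. A bounded component of $\cS$ has arbitrarily small compact open
neighbourhoods in $\cS$, so the jumps add up to zero on it as well. This is the theorem of Rabinowitz and Dancer in the
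form \cite[Theorem~1]{Ma}.

We also need a known refinement of Whyburn's lemma, see \cite{Al}.

\begin{lem}\label{lem:sep}
Let $A,B$ be disjoint closed subsets of a compact metric space. Either some open and closed set contains $A$ and misses
$B$, or there is a connected set $D$, disjoint from $A\cup B$, whose closure meets both $A$ and $B$.
\end{lem}
\begin{proof}
If the first alternative fails, Whyburn's lemma gives a continuum meeting $A$ and $B$, and Zorn's lemma a minimal one,
$K$. Let $D:=K\sm(A\cup B)$. Its closure meets $A$, since otherwise $K\cap A$ would be open and closed in $K$. The same
holds for $B$. Suppose that $D$ is the disjoint union of nonempty relatively open sets $U_1,U_2$. By minimality and
Whyburn's lemma, $K\sm U_i$ is the disjoint union of closed sets $A_i\supset K\cap A$ and $B_i\supset K\cap B$. Then
$A_1\cup A_2$ and $B_1\cup B_2$ disconnect $K$, a contradiction.
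\end{proof}

\section{Necessary and sufficient conditions for symmetry breaking}\label{sec:sym}

Throughout this section (A1),(A2) hold, and $Y\subsetneq X$ is a closed subspace such that
$$
  F(E_Y)\subset Y,\qquad \cT\subset E_Y:=Y\times\R.
$$
We do not assume that $Y$ is complemented. Section~\ref{sec:balance} applies in both spaces, which we distinguish by
subscripts. We keep the notation $\Xi$ for $\Xi_X\supset\Xi_Y$.

For $z\in E_Y$ the derivative $F_x(z)$, where it exists, induces an operator $F^\perp(z)$ on $X/Y$. We call
$z\in\Sigma_Y$ \emph{normally regular} if $F$ is of class $C^1$ near $z$ and $F^\perp(z)$ is invertible. Its \emph{sign}
is $\ind F^\perp(z)$, and $\cR_\sigma$ denotes the set of normally regular solutions of sign $\sigma=\pm1$.

\begin{lem}\label{lem:normal}
Let $\sigma\in\{-1,1\}$.
\begin{itemize}
\item[(i)] Near any point of $\cR_\sigma$, $F(x,\lambda)\in Y$ implies $x\in Y$. In particular, $\cR_\sigma$ is open in
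  $\Sigma_X$.
\item[(ii)] $\delta_X(z)=\sigma\delta_Y(z)$ for $z\in\cR_\sigma\cap\cT$.
\item[(iii)] $\Phi_X(g,W)=\sigma\Phi_Y(g,W)$ if $W\subset\cR_\sigma$ is open and $g\in C(W)$ has a compact zero set.
\end{itemize}
\end{lem}
\begin{proof}
Let $[x]$ be the class of $x$ in $X/Y$. For $(x,\lambda)$ near $z\in\cR_\sigma$ choose $y\in Y$ with
$\|x-y\|\leq2\|[x]\|$. Then $(y,\lambda)$ is near $z$ as well, and
$$
  [F(x,\lambda)]=[F(x,\lambda)-F(y,\lambda)]=F^\perp(z)[x]+o(\|[x]\|).
$$
This proves (i). The algebraic multiplicity of a nonzero eigenvalue of a compact operator is the sum of its
multiplicities on a closed invariant subspace and on the quotient. So indices multiply, and (ii) follows.

For (iii), choose $U$ in the definition of the flux so small that $F$ is $C^1$ near $\ov U$, the implication in (i)
holds on $\ov U$, and $F^\perp$ is invertible with index $\sigma$ on $\ov U\cap E_Y$. By the Stone-Weierstrass theorem
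there is a polynomial $p$ in finitely many elements of $E'$ that has the sign of $g$ on the compact set
$\Sigma_X\cap\partial U$. Both fluxes are then degrees of the $C^1$-map $\Psi=(F,p)$, taken in $E$ and in $E_Y$. The
Sard-Smale theorem provides an arbitrarily small regular value $v\in E_Y$ of $\Psi|_{U\cap E_Y}$. All solutions of
$\Psi=v$ in $U$ lie in $E_Y$. At each of them $\Psi'$ is invertible on $E$, and its index on $E$ is $\sigma$ times its
index on $E_Y$. Summation gives (iii).
\end{proof}

Normal regularity is weaker than the Crandall-Rabinowitz conditions (A3)--(A5) of \cite{Ma}. Indeed, these give
$X=\ran F'(z)+\R F''(z)[\gamma'(0),\phi]$ with $\gamma'(0),\phi\in E_Y$. The last summand lies in $Y$, so $F^\perp(z)$ is
surjective and hence invertible. On the other hand, normal regularity imposes no restriction on the kernel of $F'(z)$
in $E_Y$.

\medskip

A \emph{cut} is a continuous function $g:E\to\R$, bounded on bounded sets, such that $\{g\leq0\}$ is bounded, $g>0$ on
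$\Xi\sm\cS_Y$, and all zeros of $g$ in $\cS_Y$ are nontrivial and normally regular. We put
$$
  \cK_g:=\cS_Y\cap\{g\leq0\},\qquad \phi_\pm:=\Phi_Y(g,\cR_{\pm1}\sm\cT),
$$
$$
  \beta(g):=\sum_{z\in\cK_g\cap\cT}\delta_X(z)+\phi_+-\phi_- .
$$
These quantities depend only on $g|_{\cS_Y}$. By the theorems of Tietze and Urysohn, a bounded continuous function on
$\cS_Y$ with compact $\cK_g$ and with nontrivial, normally regular zeros extends to a cut that is positive outside any
prescribed neighbourhood of $\cK_g$.

The zeros of a cut in $\Sigma_X\sm\cT$ are covered by the three disjoint open sets $\Sigma_X\sm\Sigma_Y$ and
$\cR_{\pm1}\sm\cT$. So Proposition~\ref{prop:balance}, applied in $X$ and in $Y$, and Lemma~\ref{lem:normal} give
\begin{equation}\label{eq:key}
  \Phi_X(g,\Sigma_X\sm\Sigma_Y)=-\beta(g),\qquad \phi_++\phi_-=-\sum_{z\in\cK_g\cap\cT}\delta_Y(z).
\end{equation}
If all zeros of $g$ in $\cS_Y$ have the same sign $\sigma$, the second identity eliminates the unknown fluxes:
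\begin{equation}\label{eq:onesign}
  \beta(g)=\sum_{z\in\cK_g\cap\cT}\big(\delta_X(z)-\sigma\delta_Y(z)\big).
\end{equation}

An \emph{admissible perturbation} is a continuous map $h:E\to X$ with relatively compact range that vanishes outside a
bounded set and on a neighbourhood of $E_Y$. Replacing $F$ by $F+h$ affects neither our assumptions nor any of
$\Sigma_Y,\Xi,\cR_\sigma,\delta_X,\delta_Y,\beta$. By an \emph{$\eps$-tube} we mean a connected finite union $O$ of open
balls with centres in $\Sigma_Y$ and radii at most $\eps$ such that $\sup_O\|F\|<\eps$. A compact subset of a connected
set $\cC\subset\Sigma_Y$ always lies in an $\eps$-tube with centres on $\cC$: cover it by finitely many small balls and
join these by finite chains of balls.

The next result is proved in Appendix~A.

\begin{prop}\label{prop:remove}
Let $g$ be a cut with $\beta(g)=0$ that is positive outside an $\eps$-tube $O$. Then there are an admissible
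perturbation $h$ with $\|h\|_\infty\leq\eps$ and a continuous function $\tilde g$, equal to $g$ on $E_Y$ and outside $O$,
such that all zeros of $(F+h,\tilde g)$ lie in $E_Y$.
\end{prop}

Now let $\cC$ be a component of $\cS_Y$. A \emph{global branch from $\cC$} is a connected set
$\cD\subset\Sigma_X\sm(\cC\cup\cT)$ such that
\begin{itemize}
\item[(G1)] some point $z_*\in\cC$ is a limit of points of $\cD\sm E_Y$,
\item[(G2)] $\cD$ is unbounded or $\ov\cD$ meets $\cT\sm\cC$.
\end{itemize}
By Lemma~\ref{lem:normal}, $z_*$ is not normally regular. So if the points of $\cC\cap\cT$ are normally regular, then
$z_*\notin\cT$, and we have global secondary bifurcation with symmetry breaking at $z_*$ in the sense of \cite{Ma}. We
can now state the main result.

\begin{thm}\label{thm:main}
Let $\cC$ be a component of $\cS_Y$ and let $\sigma\in\{-1,1\}$ be such that $\cC\sm\cR_\sigma$ is bounded. Put
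$$
  \beta(\cC):=\sum_{z\in\cC\cap\cT}\big(\delta_X(z)-\sigma\delta_Y(z)\big).
$$
\begin{itemize}
\item[(a)] If $\beta(\cC)\neq0$, then there is a global branch from $\cC$, for $F$ and for every $F+h$ with admissible $h$.
\item[(b)] Let $\beta(\cC)=0$ and let $\cC$ be bounded or open in $\cS_Y$. Then for every $\eps>0$ there is an admissible
  $h$ with $\|h\|_\infty\leq\eps$ such that $F+h$ has no global branch from $\cC$. If $\cC$ is bounded, then the whole
  component of $\cC$ in the set $\cS_X$ belonging to $F+h$ lies in $B_\eps(\cC)$ and misses $\cT\sm\cC$.
\end{itemize}
\end{thm}

By Lemma~\ref{lem:normal}(ii) only finitely many terms of the sum are nonzero. For bounded $\cC$ the hypothesis on
$\sigma$ is void and $\beta(\cC)=\sum_{\cC\cap\cT}\delta_X$. In this case the theorem is an equivalence under the standing
assumptions alone.

\begin{proof}
The set $A:=\cC\sm\cR_\sigma$ is compact.

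(a) It suffices to treat $F$. We apply Lemma~\ref{lem:sep} in the one-point compactification of the closed set
$\cM:=\cS_X\sm\cR_\sigma$, to $A$ and $B:=((\cM\cap\cT)\sm\cC)\cup\{\infty\}$. In the first alternative there is a compact
open subset $M\supset A$ of $\cM$ with $M\cap\cT=A\cap\cT$. For small $r>0$ the function $g:=\dist(\cdot,M)-r$ is
positive on $(\cM\cup\Xi)\sm M$. Hence it is a cut whose zeros in $\cS_X$ all lie in $\cR_\sigma$. Now \eqref{eq:key} gives
$\beta(g)=0$, whereas \eqref{eq:onesign} gives $\beta(g)=\beta(\cC)$. This contradiction leaves the second alternative. So
there is a connected $\cD\subset\cM\sm(\cC\cup\cT)$ satisfying (G2) for which $P:=\ov\cD\cap\cC\subset A$ is nonempty.

Suppose that (G1) fails. Then for small $r>0$ the compact set $\ov\cD\cap\ov{B_r(P)}$ lies in $\cS_Y$ and is different from
$\ov\cD$. Since $\ov\cD$ is connected, Lemma~\ref{lem:sep} shows that this set contains a continuum joining $P$ to a point
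at distance $r$ from $P$. This continuum lies in the component $\cC$ of $\cS_Y$, and therefore in $P$, which is absurd.

(b) If $\cC$ is bounded, take an $\eps$-tube $O\supset\cC$ with centres on $\cC$ and a compact open subset $M$ of $\cS_Y$
with $\cC\subset M\subset O$ and $M\cap\cT\subset\cC$. If $\cC$ is unbounded and open, take $M:=A$ and an $\eps$-tube
$O\supset M$. Here we may assume $A\neq\emptyset$, since $z_*\in A$ in (G1). In both cases, for small $r>0$ the function
$g:=\dist(\cdot,M)-r$ is positive outside $O$, on $\Xi\sm M$ and on $\cS_Y\sm(M\cup\cC)$. Its zeros in $\cS_Y$ lie in
$\cC\cap\cR_\sigma$, and there are none in the bounded case. So $g$ is a cut with $\beta(g)=\beta(\cC)=0$.

Take $h,\tilde g$ from Proposition~\ref{prop:remove}. Then $\tilde g$ vanishes at no zero of $F+h$ outside $\cC\cup\cT$. It
is negative on $A$, and positive outside $O$ and on $\Xi\sm\cC$. A connected set satisfying (G1) therefore lies in
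$\{\tilde g<0\}$ and violates (G2). In the bounded case $\tilde g$ has no zero at all in the perturbed set $\cS_X$, which
gives the last claim.
\end{proof}

Different secondary bifurcations on $\cC$ may cancel in $\beta(\cC)$. The following version separates them. It needs no
information about $\cS_Y$ outside a compact piece, and its branch consists of nonsymmetric solutions only.

\begin{thm}\label{thm:cut}
Let $g$ be a cut.
\begin{itemize}
\item[(a)] If $\beta(g)\neq0$, then there is a connected set $\cD\subset\Sigma_X\sm\Sigma_Y$ such that $\ov\cD$ meets
  $\cK_g$ and, in addition, is unbounded or meets $\Sigma_Y\sm\cK_g$.
\item[(b)] If $\beta(g)=0$ and $\cK_g$ lies in a connected subset of $\Sigma_Y$, then there are arbitrarily small
  admissible $h$ such that no such set exists for $F+h$.
\end{itemize}
\end{thm}
\begin{proof}
Let $W:=\Sigma_X\sm\Sigma_Y$. The set $\ov W\sm W$ lies in $\cS_Y\cup\Xi$ and contains no normally regular point, so $g$
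does not vanish on it. Let $A\subset\cK_g$ be the part of it where $g<0$, and let $B$ be the remaining part together with
$\infty$. Suppose that a compact open subset $M$ of $\ov W$ contains $A$ and misses $B$. Put $g_1=-1$ on $M$ and $g_1=1$ on
$\ov W\sm M$. Then $\{gg_1\leq0\}$ is a compact subset of $W$, so (F2) and \eqref{eq:key} give $\beta(g)=0$. Thus (a)
follows from Lemma~\ref{lem:sep}.

In (b) we may assume that $g$ is positive outside an $\eps$-tube and apply Proposition~\ref{prop:remove}. The perturbation
does not change $\ov W\sm W$, so $\tilde g$ has no zero on the closure of the perturbed set $W$. If $\cD$ is a connected
subset of that set and $\ov\cD$ meets $\cK_g$, then $\tilde g<0$ on $\ov\cD$. Hence $\cD$ is bounded and
$\ov\cD\cap\Sigma_Y\subset A$.
\end{proof}

Admissible perturbations respect the subspace $Y$, but no other structure. If they have to respect a finite group, the only
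further obstructions are the same sums in the fixed point spaces $X^H$ of the subgroups $H$.

\begin{thm}\label{thm:group}
Let a finite group $G$ act on $X$ by linear isometries that fix $Y$ pointwise and commute with all maps
$F(\cdot,\lambda)$. For a bounded component $\cC$ of $\cS_Y$ the following are equivalent.
\begin{itemize}
\item[(i)] $\sum_{z\in\cC\cap\cT}\delta_{X^H}(z)\neq0$ for some subgroup $H\subset G$.
\item[(ii)] $F+h$ has a global branch from $\cC$ for every equivariant admissible $h$.
\item[(iii)] The same holds for all such $h$ with sufficiently small $\|h\|_\infty$.
\end{itemize}
\end{thm}
\begin{proof}
Theorem~\ref{thm:main}(a) for the pair $(X^H,Y)$ shows that (i) implies (ii), which implies (iii). If (i) fails, the cut
from the proof of Theorem~\ref{thm:main}(b) satisfies $\beta(g)=0$ with respect to every $X^H$. We show in Appendix~A that
the perturbation in Proposition~\ref{prop:remove} can then be chosen equivariant. So (iii) fails.
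\end{proof}

\section{Applications}\label{sec:app}

We now turn to the stationary Lugiato-Lefever equation
\begin{equation}\label{eq:LL}
  da''+(i-\zeta)a+|a|^2a-if=0
\end{equation}
with fixed real $d,f\neq0$ and bifurcation parameter $\zeta$. As in \cite{Ma,MR} we study even periodic solutions.

\subsection*{Function spaces and a priori bounds}

For $q>0$ let $X_q$ be the real Banach space of even continuous $2\pi/q$-periodic functions $\R\to\C\cong\R^2$. Solutions
are smooth, so it does not matter that \cite{Ma} uses Sobolev norms. The solutions of \eqref{eq:LL} in $X_q$ are the zeros of
$$
  F(a,\zeta):=a-(1-\partial_x^2)^{-1}\Big(a+d^{-1}\big((i-\zeta)a+|a|^2a-if\big)\Big),
$$
and (A1) holds. We write $\Sigma_q,\cS_q,\delta_q,\Phi_q$ for the objects belonging to $X_q$. We have
$F_a=(1-\partial_x^2)^{-1}(-\partial_x^2+Q)$, where the real $2\times2$-matrix $Q(x)$ is given by
$$
  Qv=-d^{-1}\big((i-\zeta+2|a|^2)v+a^2\bar v\big).
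$$

Mandel and Reichel \cite[Theorems~1 and~2]{MR} proved that all nonconstant $2\pi$-periodic solutions satisfy
$\|a\|_\infty+|\zeta|\leq C(d,f)$. By rescaling, every $\cS_q$ is compact. Since $v=a'$ solves $v''=Qv$, Wirtinger's
inequality gives $q^2\leq\|Q\|_\infty$ for nonconstant solutions in $X_q$. So $\cS_q=\emptyset$ for large $q\in\N$.

\subsection*{Constant solutions}

With $s=\zeta-|a|^2$ as a parameter, the constant solutions form the curve $\cT$ given by
$$
  \gamma(s)=\Big(\frac{f}{1+is},\,s+\rho\Big),\qquad \rho:=\frac{f^2}{1+s^2}\qquad(s\in\R).
$$
On constant functions \eqref{eq:LL} reads $(i-s)a=if$, so there the kernel of $F'(\gamma(s))$ is spanned by $\gamma'(s)$. On
$\cos(\kappa x)\R^2$ the determinant of $F_a(\gamma(s))$ is a positive multiple of
$$
  d^2\det(\kappa^2+Q)=\Delta(s,d\kappa^2),\qquad \Delta(s,\mu):=(s+\mu)^2-2\rho(s+\mu)+1.
$$
Real zeros of $\Delta$ satisfy $\rho\geq1$ and thus form a bounded set. For fixed $\mu$ and $u:=s+\mu$, the equation $\Delta=0$
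is equivalent to
\begin{equation}\label{eq:quartic}
  P(u):=(1+u^2)\big(1+(u-\mu)^2\big)-2f^2u=0.
\end{equation}
Hence $\Xi$ is finite in every $X_q$, and (A2) holds without any genericity assumption. Let
$$
  \cZ_q:=\{\gamma(s):\Delta(\cdot,dq^2)\text{ changes sign at }s\}.
$$
This set has at most four elements. The decomposition into Fourier modes shows
\begin{equation}\label{eq:mod4}
  \delta_q(z)\equiv2\,\#\{m\in\N:z\in\cZ_{mq}\}\pmod 4 .
\end{equation}
If $z\in\cZ_q$ and $m$ is maximal with $z\in\cZ_{mq}$, then $\delta_{mq}(z)\neq0$. Therefore $\cZ_q\subset\cS_q$.

Since $F$ is analytic, the Lyapunov-Schmidt reduction identifies $\Sigma_q$ locally with a real analytic set. So $\Sigma_q$ is
locally connected \cite[Corollary~2.7]{BM}. The same is true for $\cS_q$, which is locally a retract of $\Sigma_q$. Thus the
components of $\cS_q$ are compact and open.

To a real zero $s$ of $\Delta(\cdot,\mu)$, where $\mu=dq^2$, we attach the numbers
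\begin{equation}\label{eq:theta}
  w(s):=1+\frac1\mu\Big(\frac1u-u\Big),\qquad \vartheta(s):=\dist\Big(\sqrt{\max\{w(s),0\}}-1,\,2\Z\Big).
\end{equation}
The two roots of $\Delta(s,\cdot)$ are then $\mu$ and $\mu w(s)$.

\subsection*{A rotation number}

We extend $\vartheta$ to all of $\cS_q$ in such a way that it determines the signs of Section~\ref{sec:sym}.

\begin{lem}\label{lem:rot}
There are continuous functions $\vartheta_q:\cS_q\to[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] If $N\geq2$ and $N\vartheta_q(z)\notin\{1,\ldots,N-1\}$, then $z$ is normally regular for the pair
  $(X_{q/N},X_q)$. Its sign is $(-1)^n$, where $n=\#\{1\leq j<N:j<N\vartheta_q(z)\}$.
\item[(ii)] $\vartheta_q=\dist(m\vartheta_{mq},2\Z)$ on $\cS_{mq}$ for $m\in\N$.
\item[(iii)] $\vartheta_q(\gamma(s))=\vartheta(s)$ if $\gamma(s)\in\cS_q$ and $\Delta(s,dq^2)=0$.
\end{itemize}
\end{lem}
\begin{proof}
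Let $L:=2\pi/q$ and $z=(a,\zeta)\in\cS_q$. Define the matrix $R$ by $Rv(0)=v(L)$ for all even solutions $v$ of $v''=Qv$. The
function $v(x)-v(L-x)$ is a solution that is odd about $L/2$, and its value at $0$ is $(I-R)v(0)$. The solutions that are odd
about $L/2$ form a plane. It contains $a'$, which vanishes at $0$. So $I-R$ is singular for nonconstant $a$, and by continuity
on all of $\cS_q$. The eigenvalues of $R$ are therefore $1$ and $r:=\det R$.

For rational $\theta\in(0,\frac12]$ let $Z_\theta$ be the closed span of the spaces $\cos((n+\theta)qx)\R^2$, $n\in\Z$. It is
invariant under $F_a(z)$, and
\begin{equation}\label{eq:split}
  X_{q/N}=X_q\oplus\bigoplus_{1\leq j\leq N/2}Z_{j/N}.
\end{equation}

First let $\theta<\frac12$ and $c:=\cos2\pi\theta$. Then $Z_\theta$ consists of the even continuous functions with
$v(x+L)+v(x-L)=2cv(x)$. Restriction identifies it with $\{v\in C[0,L]:v(L)=cv(0)\}$. On $\{v\in C^2[0,L]:v'(0)=0\}$ consider
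$$
  M_Qv:=(-v''+Qv,\ v(L)-cv(0)),\qquad J_Qv:=(-v''+Qv,\ v(0)).
$$
The operators $F_a(z)|_{Z_\theta}$ and $M_I^{-1}M_Q$ have the same generalized eigenspaces for all eigenvalues other than $1$.
Each $J_Q$ is an isomorphism onto $C[0,L]\times\R^2$, and $M_I^{-1}M_Q$ is conjugate to
$$
  (M_IJ_I^{-1})^{-1}\,(M_QJ_Q^{-1})\,(J_QJ_I^{-1}).
$$
The last factor has index $1$, as is seen by deforming $Q$ to $I$. The middle factor is triangular with diagonal entries $I$ and
$R-c$. In the same way the first factor has index $1$, because $\cosh L>c$. So for $r\neq c$ the operator $F_a(z)$ is
invertible on $Z_\theta$ with index $\sign(r-c)$.

The elements of $Z_{1/2}$ satisfy $v(L)=-v(0)$. So for $r\neq-1$ the operator $F_a(z)$ is invertible on $Z_{1/2}$, with a locally
constant index $\eta$. Let $\hat r$ be the point of $[-1,1]$ nearest to $r$, and define
$$
  \cos\pi\vartheta_q:=\eta\sqrt{(1+\hat r)/2},
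$$
where the right-hand side is zero if $\hat r=-1$. This function is continuous and $\cos2\pi\vartheta_q=\hat r$. Both cases can now
be summarized as follows. If $\vartheta_q\notin\{\theta,1-\theta\}$, then $F_a(z)$ is invertible on $Z_\theta$ with index
\begin{equation}\label{eq:indZ}
  (-1)^{\#\{t\in\{\theta,1-\theta\}\,:\,t<\vartheta_q\}}.
\end{equation}
Together with \eqref{eq:split} this proves (i).

For an even solution $v$, the function $v(x+L)+v(x-L)$ is the even solution with initial value $2Rv(0)$. This is the recursion of
the Chebyshev polynomials $T_m$, so $v(mL)=T_m(R)v(0)$. Applying this to the period $L/m$, we get
$\cos2\pi\vartheta_q=\cos2\pi m\vartheta_{mq}$ on $\cS_{mq}$. If this value is $-1$, then (ii) holds. Otherwise we note that the space
$Z_{1/2}$ belonging to $q$ is the sum of the spaces $Z_{j/2m}$ belonging to $mq$, with odd $j\leq m$. By \eqref{eq:indZ} we obtain
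$\eta=\sign\cos\pi m\vartheta_{mq}$. Hence $\cos\pi\vartheta_q=\cos\pi m\vartheta_{mq}$, which is (ii).

In the situation of (iii), $Q$ is constant with eigenvalues $-q^2$ and $-q^2w$. So $\hat r=\cos2\pi\omega$ with
$\omega:=\sqrt{\max\{w,0\}}$. If $\hat r\neq-1$, then
$$
  \eta=\prod_{n\geq0}\sign\Big[\big((n+\tfrac12)^2-1\big)\big((n+\tfrac12)^2-w\big)\Big]=-\sign\cos\pi\omega .
$$
Thus $\cos\pi\vartheta_q=-\cos\pi\omega$ in either case.
\end{proof}

\subsection*{Separating the minimal periods}

A component of $\cS_q$ may contain solutions of smaller period and bifurcation points of the modes $2q,3q,\ldots$ In \cite{Ma} this is
avoided by taking $q$ larger than half the highest bifurcating mode. Counting modulo $4$ removes the restriction. Let $\cP_q$ be the set
of nonconstant solutions in $\Sigma_q$ with minimal period $2\pi/q$. It is open in $\Sigma_q$.

\begin{lem}\label{lem:parity}
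Let $q\in\N$ and let $\cM$ be open and closed in $\cS_q$. Then $\#(\cM\cap\cZ_q)$ is even. For
$t\in(0,1)\sm\vartheta_q(\cS_q\cap\cT)$ we have
$$
  \Phi_q(\vartheta_q-t,\cM\cap\cP_q)\equiv2\,\#\{z\in\cM\cap\cZ_q:\vartheta_q(z)<t\}\pmod4 .
$$
\end{lem}
\begin{proof}
Both claims are trivial for large $q$. By downward induction we may assume them for $mq$ and $\cM\cap\cS_{mq}$ whenever $m\geq2$. The
jumps $\delta_q$ add up to zero on $\cM$, so $\sum_m\#(\cM\cap\cZ_{mq})$ is even by \eqref{eq:mod4}. This gives the first claim. Similarly,
Proposition~\ref{prop:balance} gives
\begin{equation}\label{eq:total}
  \Phi_q(\vartheta_q-t,\cM\sm\cT)\equiv2\sum_{m\geq1}\#\{z\in\cM\cap\cZ_{mq}:\vartheta_q(z)<t\}\pmod4 .
\end{equation}
Let $t_{m,j}$ be the solution of $\dist(mt_{m,j},2\Z)=t$ in $(\frac{j-1}m,\frac jm)$, for $1\leq j\leq m$. The compact level set
$\cM\cap\{\vartheta_q=t\}$ is covered by the disjoint sets $\cM\cap\cP_{mq}\cap\{j-1<m\vartheta_{mq}<j\}$. By Lemmas~\ref{lem:rot}
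and~\ref{lem:normal} they are open in $\Sigma_q$, and the left-hand side of \eqref{eq:total} equals
$$
  \Phi_q(\vartheta_q-t,\cM\cap\cP_q)+\sum_{m\geq2}\sum_{j=1}^m\pm\,\Phi_{mq}(\vartheta_{mq}-t_{m,j},\cM\cap\cP_{mq}).
$$
By induction the inner sum is congruent to twice the number of pairs $(z,j)$ with $z\in\cM\cap\cZ_{mq}$ and $\vartheta_{mq}(z)<t_{m,j}$.
For fixed $z$, the number of such $j$ has the parity of $m$ if $\vartheta_q(z)<t$, and that of $m-1$ otherwise. Since
$\#(\cM\cap\cZ_{mq})$ is even, the inner sum is congruent to the $m$-th term on the right of \eqref{eq:total}. Only the terms with $m=1$
remain.
\end{proof}

\subsection*{Period-multiplying bifurcations}

\begin{thm}\label{thm:LL}
Let $d,f\neq0$, $q\in\N$, and let $\cC$ be a component of $\cS_q$. Then $\cC$ contains an even number of points of $\cZ_q$.

Let $\theta=j/N\in(0,1)$ be a reduced fraction that differs from $\vartheta(s)$ for all real zeros $s$ of $\Delta(\cdot,dq^2)$. Assume that
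$\vartheta(s)<\theta$ for an odd number of points $\gamma(s)\in\cC\cap\cZ_q$. Then there are a solution $z_\theta\in\cC\cap\cP_q$ with
$\vartheta_q(z_\theta)=\theta$ and a connected set $\cD\subset\Sigma_{q/N}\sm\Sigma_q$ whose closure contains $z_\theta$ and a second point of
$\Sigma_q$. The elements of $\cD$ near $z_\theta$ have minimal period $2\pi N/q$.
\end{thm}

Different fractions give different points $z_\theta$. If \eqref{eq:quartic} has exactly two real zeros, both simple, then the corresponding
points lie on the same component, and every fraction strictly between their rotation numbers occurs.

\begin{proof}
The first claim is contained in Lemma~\ref{lem:parity}. We next show that $\cC\cap\cP_q\cap\{|\vartheta_q-\theta|\leq2\eps\}$ is compact for
small $\eps>0$. Let $z$ be a limit of points of $\cP_q$ with $0<\vartheta_q(z)<1$. By Lemma~\ref{lem:normal}(i), $z$ is not normally regular for
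any pair $(X_q,X_{mq})$ with $m\geq2$. By Lemma~\ref{lem:rot}(i),(ii) this implies $z\notin\cS_{mq}$. So either $z\in\cP_q$, or $z=\gamma(s)$ and
$\Delta(s,dm^2q^2)=0$ for some $m\in\N$. In the second case $m$ is unique, since two such modes would give $r=1$. If $m\geq2$, then $z$ would be
normally regular for $(X_q,X_{mq})$. So $m=1$ and $\vartheta_q(z)=\vartheta(s)\neq\theta$. A small $\eps$ excludes these finitely many points.

We also require that $2\eps<1/N$, that $\theta+\eps\notin\vartheta_q(\cS_q\cap\cT)$, and that no $\vartheta(s)$ lies within $2\eps$ of $\theta$.
Define
$$
  g:=\min\{|\vartheta_q-\theta|-\eps,\ \eps\}\ \text{ on }\cC\cap\cP_q,\qquad g:=\eps\ \text{ elsewhere on }\cS_q .
$$
This function is continuous and extends to a cut for $(X_{q/N},X_q)$ with $\cK_g\cap\cT=\emptyset$. By Lemma~\ref{lem:rot}(i) the two levels
$\theta\pm\eps$ carry opposite signs. From \eqref{eq:key} we get $\phi_++\phi_-=0$, and so Lemma~\ref{lem:parity} yields
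$$
  \beta(g)=\pm2\,\Phi_q(\vartheta_q-\theta-\eps,\cC\cap\cP_q)\equiv4\pmod8 .
$$
Theorem~\ref{thm:cut} provides a connected set $\cD$. It is bounded, so its closure meets $\Sigma_q\sm\cK_g$ and contains a point
$z_\theta\in\cK_g$. This point is not normally regular, whence $\vartheta_q(z_\theta)=\theta$.

Finally, let elements of $\cD$ with minimal periods $2\pi N/(ql_n)$, $l_n\in\N$, converge to $z_\theta$. The $l_n$ are bounded because $z_\theta$
is nonconstant, so we may assume $l_n=l$. Then $2\pi N/(ql)$ is a period of $z_\theta$. Hence $N':=N/l$ is an integer, $N'\geq2$, and $z_\theta$ is
not normally regular for $(X_{q/N'},X_q)$. This forces $N'\theta\in\Z$, that is, $l=1$.
\end{proof}

For anomalous dispersion the theorem applies to all primary branches.

\begin{cor}
\begin{itemize}
\item[(a)] Let $d>0$. For all $f$ outside a locally finite subset of $\R$ the following holds. If $q\in\N$ and $\Delta(s,dq^2)=0$, then the
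  component of $\gamma(s)$ in $\cS_q$ contains, for every sufficiently large $N$, a secondary bifurcation point as in Theorem~\ref{thm:LL} at
  which the minimal period changes from $2\pi/q$ to $2\pi N/q$.
\item[(b)] Let $|f|>1$. There is $c>0$ such that for all small $d>0$ the $2\pi$-periodic problem has at least $c/d$ secondary bifurcation points.
\end{itemize}
\end{cor}

In comparison, the number of primary bifurcation points is $O(d^{-1/2})$, and there are none for $|f|<1$, see \cite{MR}.

\begin{proof}
(a) Fix $\mu=dq^2$. Let $u_1,\ldots,u_4$ be the complex roots of \eqref{eq:quartic} and $w_k:=1+(u_k^{-1}-u_k)/\mu$. For $n\in\N_0$ put
$$
  \Pi_n:=\prod_k(w_k-n^2)\prod_{k<l}\big((w_k-w_l)^2-2n^2(w_k+w_l)+n^4\big).
$$
This expression vanishes if $\pm\sqrt{w_k}=n$, or if $\pm\sqrt{w_k}\pm\sqrt{w_l}=n$ with $k\neq l$. It is symmetric in the roots, whose product is
$1+\mu^2$. So it is a polynomial in $f$. As $f\to\infty$, one root is asymptotic to $(1+\mu^2)/(2f^2)$ and the others to the three cube roots of
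$2f^2$. Hence every factor tends to infinity, and $\Pi_n\not\equiv0$. For $f$ in a bounded interval, real roots occur for finitely many $q$ only, and
their $w_k$ are bounded. So we may discard a locally finite set of $f$ and assume that real roots satisfy none of the above relations.

All real roots are then simple, and those with $w>0$ have pairwise different rotation numbers in $(0,1)$. A real root with $w\leq0$ has
$\vartheta=1$, $u>1$ and $s\geq1/u>0$. It thus solves $\mu=\rho+\sqrt{\rho^2-1}-s$. The right-hand side decreases strictly for $s\geq0$, so there is at
most one such root. Consequently the component contains at least two points of $\cZ_q$, all with different rotation numbers. Theorem~\ref{thm:LL}
applies to every fraction in a short interval $\Theta$ just above the smallest of these numbers. By inclusion and exclusion, $\Theta$ contains
$|\Theta|\varphi(N)+O(\sqrt N)$ reduced fractions with denominator $N$, where $\varphi$ is Euler's function. This number is positive for large $N$.

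(b) For $\mu_0:=f^2+\sqrt{f^4-1}$, the point $s=0$ is a simple zero of $\Delta(\cdot,\mu_0)$. Every real zero satisfies $|s|\leq\sqrt{f^2-1}$ and
therefore $u>1$. The monotonicity just used gives $s\leq0$, so $0<w<1$. Thus $\vartheta=1-\sqrt w$ increases strictly with $s$ and is largest at $s=0$. By
continuity there are open intervals $J\ni\mu_0$ and $\Theta\subset(0,1)$ with the following property: for $\mu\in J$, one simple zero has its rotation number
above $\Theta$ and all other real zeros have theirs below $\Theta$. If $dq^2\in J$, then Theorem~\ref{thm:LL} applies to the component through the former
zero and to every $j/q\in\Theta$, and the bifurcating solutions lie in $X_1$. For small $d$ there are at least $c/d$ such pairs $(q,j)$. The resulting
points differ in their minimal period or in their rotation number.
\end{proof}

\subsection*{An example}

We return to the parameters $f=1.6$, $d=0.1$ of \cite{Ma}. The function $2f^2u/(1+u^2)-1-(u-\mu)^2$ has second derivative at most $f^2/2-2<0$ on
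$(0,\infty)$. So \eqref{eq:quartic} has at most two real roots, and they can be enclosed by hand. Since $w$ decreases with $u$, formula \eqref{eq:theta} gives
the following bounds for the two rotation numbers.

\begin{center}
\renewcommand*{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}\hline
$q$ & $P>0$ at & $P<0$ at & rotation numbers & fractions $j/q$ obtained\\ \hline
$4$ & $0.5$ & $1$ and $2.2$ & $\vartheta_1<\frac12,\ \vartheta_2=1$ & $\frac12,\frac34$\\
$5$ & $1$ & $1.5$ and $3$ & $\vartheta_1<\frac15,\ \vartheta_2=1$ & $\frac15,\frac25,\frac35,\frac45$\\
$6$ & $1$ & $3$ and $4$ & $\vartheta_1<\frac12,\ \vartheta_2=1$ & $\frac12,\frac23,\frac56$\\
$7$ & $1$ & $4.7$ and $4.8$ & $\vartheta_1<\frac57<\vartheta_2$ & $\frac57$\\ \hline
\end{tabular}
\end{center}

\medskip

This yields ten distinct secondary bifurcation points among $2\pi$-periodic solutions and covers the four cases found in \cite{Ma}. For $q=5$ the primary
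continuum meets $\cT$ in just two points, both of sign $+1$ for the pair $(X_1,X_5)$. So its total index sum vanishes, although it carries at least four
period-quintupling bifurcations.

\section{Appendix A: Proof of Proposition~\ref{prop:remove}}

We use Hopf's theorem in the following form, see \cite[Chapter~5]{Hi}. Let a continuous vector field on a connected manifold of dimension at least two have
a compact zero set of total index zero. Then it can be changed on a compact set so as to have no zeros. We first transfer this to Banach spaces.

\begin{lem}\label{lem:hopf}
Let a finite group $\Gamma$ act by linear isometries on a Banach space $V$ with $\dim V\geq2$, and freely on a bounded invariant open set $\Omega$. Let
$\Psi=I-K$ be an equivariant compact perturbation of the identity. Assume that its zero set in $\Omega$ is compact and that the zeros in each component of
$\Omega$ have degree zero. Then there is an equivariant continuous $k:V\to V$ with relatively compact range, supported at positive distance from
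$V\sm\Omega$, such that $\Psi+k$ has no zero in $\Omega$.
\end{lem}
\begin{proof}
Cover the zeros by a finite invariant family of small balls. Join any two of them that lie in the same component of $\Omega$ by a finite chain of small balls,
and add all translates. The union $\Omega_0$ is invariant and meets each component of $\Omega$ in a connected or empty set. For small $r$, the sets
$\Omega_i:=B_{ir}(\Omega_0)$, $i=1,2,3$, lie in $\Omega$. We have $\|\Psi\|\geq2\alpha>0$ on $\ov{\Omega_2}\sm\Omega_0$. By Schauder approximation and averaging
there is an equivariant map $K_1$ with finite-dimensional range and $\|K-K_1\|\leq\alpha$ on $\ov{\Omega_2}$. Let $V_1$ be an invariant subspace of finite
dimension at least two that contains this range and the centres of all balls.

Two of the balls forming $\Omega_1$ intersect if and only if they intersect in $V_1$. So each component of $\Omega$ contains at most one component of
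$\Omega_1\cap V_1$, and $I-K_1$ has Brouwer degree zero on it. Regarded as a vector field, $I-K_1$ descends to the manifold $(\Omega_1\cap V_1)/\Gamma$, with a
compact zero set of total index zero on each component. Hopf's theorem gives an equivariant $k_1:V_1\to V_1$, compactly supported in $\Omega_1\cap V_1$, such that
$I-K_1+k_1\neq0$ on $\Omega_1\cap V_1$. Extend $k_1$ to a bounded continuous equivariant map $V\to V_1$ vanishing outside $\Omega_1$. Then $I-K_1+k_1$ has no zero
in $\Omega_1$, since any zero would lie in $V_1$. Finally put $k:=\chi(K-K_1)+k_1$, where $\chi:V\to[0,1]$ is continuous and invariant, equal to $1$ on $\Omega_1$
and to $0$ outside $\Omega_2$. On $\Omega_2\sm\Omega_1$ we have $\|\Psi+k\|\geq\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
We prove the equivariant version used in Theorem~\ref{thm:group}. So $G$ is as there, and $\beta(g)=0$ with respect to every $X^H$. The proposition itself is the
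case of the trivial group. The tube $O$ is invariant, and averaging makes $g$ invariant without changing it on $E_Y$. The set $Z_0:=\Sigma_Y\cap\{g=0\}$ consists of
normally regular solutions and of points of $\cT\sm\Xi$. So it is compact and open in the zero set of $(F,g)$.

We treat the conjugacy classes of subgroups in order of decreasing cardinality. When we arrive at $H$, we have an equivariant map $\Psi:E\to E$ with the following
properties. The difference $\Psi-(F,g)$ has relatively compact range and vanishes outside $O$ and on some $B_r(E_Y)$. For each subgroup $H'$ treated before, all zeros
of $\Psi$ in $E^{H'}$ belong to $Z_0$. Put
$$
  \Lambda:=E_Y\cup\bigcup_{H'\supsetneq H}E^{H'},\qquad \Omega:=(O\cap E^H)\sm\Lambda .
$$
We may assume $\Omega\neq\emptyset$. The zeros of $\Psi$ in $E^H$ are those in $Z_0$ and a compact subset $Z_1$ of $\Omega$. In the next two steps all degrees are
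taken in $E^H$.

\medskip

\noindent{\it Step 1: $Z_1$ has degree zero.} The last component of $\Psi$ is positive on $\partial O$. Adding a large constant to it shows that the degree on
$O\cap E^H$ vanishes. So the degree of $Z_1$ is minus that of $Z_0$. Near $Z_0$ we have $\Psi=(F,g)$. The same argument for $(F,g)$, together with \eqref{eq:key}, shows
that the degree of $Z_0$ is the number $\beta(g)$ belonging to $X^H$, which is zero.

\medskip

\noindent{\it Step 2: The degree is zero in each component of $\Omega$.} Let $\xi_1,\ldots,\xi_n$ be functionals on $X^H$ that define the hyperplanes among the subspaces
forming $\Lambda$. We regard them as functionals on $E^H$ as well. These hyperplanes contain $E_Y$, are invariant under $\Psi$ and $(F,g)$, and divide $E^H$ into open convex
chambers. Two intersecting balls of $O$ have a common point in $E_Y$, and hence common points in every chamber $C$. So $O\cap C$ is connected, and it remains so when finitely
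many closed subspaces of codimension at least two are removed. The components of $\Omega$ are therefore the sets $\Omega\cap C$. By Step~1 it suffices to show that the degree
of $Z_1\cap C$ is the same for all $C$.

For $z\in Z_0$, invariance gives $\xi_i\circ F'(z)=c_i(z)\xi_i$. The factor $c_i$ is continuous on $Z_0$. It has no zero, because $F'(z)$ is surjective modulo $Y$. Fix
$(v,0)\in C$ and suppose that $z_k\to z\in Z_0$ and $F(z_k)=t_kv$ with $t_k>0$. We claim that
\begin{equation}\label{eq:side}
  \xi_i(z_k)/t_k\to\xi_i(v)/c_i(z).
\end{equation}
If $F$ is $C^1$ near $z$, this follows from $\xi_i(F(z_k))=(c_i(z)+o(1))\,\xi_i(z_k)$, which holds by the mean value theorem since $\xi_i\circ F$ vanishes on $\ker\xi_i$. If
$z\in\cT\sm\Xi$, it follows from \eqref{eq:A2} and \eqref{eq:nondeg}, since $\xi_i$ vanishes on $\cT$.

Let $Z_0^+$ be the part of $Z_0$ where all $c_i$ are positive. By \eqref{eq:side}, for small $t>0$ a solution of $\Psi=(tv,0)$ near $Z_0$ lies in $C$ if and only if it is near
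$Z_0^+$. On the other hand, $\deg(\Psi,O\cap C,(tv,0))=0$. Indeed, adding a positive constant to the last component creates no solution on $\partial O$ or on the invariant
hyperplanes. So the degree of $Z_1\cap C$ is minus the degree of $Z_0^+$, which does not depend on $C$.

\medskip

\noindent{\it Step 3: Removing the zeros.} The group $\Gamma:=N_G(H)/H$ acts freely on $\Omega$, so Lemma~\ref{lem:hopf} provides a map $k$ on $E^H$. Extend it by equivariance to
the translates of $E^H$. Extend it by zero to the fixed point spaces treated before, to $E\sm O$, and to $\ov{B_r(E_Y)}$ with small $r$. These definitions are consistent because
$k$ vanishes on $\Lambda$. By Dugundji's theorem and averaging, $k$ extends to an equivariant map on $E$ with relatively compact range. We replace $\Psi$ by $\Psi+k$ and pass to the
next conjugacy class.

\medskip

After the last step we have a map $\Psi=(F+h,\tilde g)$ whose zero set is $Z_0$. It remains to make $h$ small. Replace it by $h\min\{1,\eps/\|h\|\}$. Wherever this changes $h$, the
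new value has norm $\eps>\|F\|$. So no new zeros appear.
\end{proof}

If $X$ is a Hilbert space, $h$ may be taken to be smooth. Indeed, $\|\Psi\|$ has a positive lower bound on $\ov O\sm B_r(E_Y)$ for each $r>0$, so we may approximate $h$ by means of a smooth
partition of unity.

\section{Appendix B: On the hypotheses of Theorem~\ref{thm:main}}

In the following examples $X=\R^2$ has coordinates $(y,w)$, $Y=\{w=0\}$ and $\cT=\{y=w=0\}$.

\medskip

\noindent{\it Unbounded continua.} For $F=(y(\lambda-y),w)$ the primary continuum is a line with $\sum\delta_X=2$, but all solutions are symmetric. So the term $\sigma\delta_Y$ in
$\beta(\cC)$ cannot be omitted.

\medskip

\noindent{\it Normal regularity on $\cC\cap\cT$.} For $F=(y(y^2+\lambda^2-1),(1-\lambda)w)$ the unit circle $\cC$ has $\beta(\cC)=-2$. All nonsymmetric solutions lie on the line $y=0$,
$\lambda=1$, which meets $\cC$ in a trivial solution. So some hypothesis at $\cC\cap\cT$ is needed to ensure $z_*\notin\cT$.

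\medskip

\noindent{\it The set of symmetry breaking points.} Let $\cC_X$ be the component of $\cC$ in $\cS_X$. Theorem~3 of \cite{Ma} also asserts symmetry breaking at \emph{every} nontrivial point of
$\ov{\cC_X\sm\cC}\cap\cC$. This is immediate if $\cC$ is open in $\cS_Y$. We have not claimed it in general, because it can fail. Let $D:=\{1\}\cup\{1+\frac1n:n\in\N\}$ and let $\psi\geq0$ be a
smooth function with zero set
$$
  \{w=0,\ |\lambda|\leq y,\ \sqrt{y^2+\lambda^2}\in D\}\cup\{\lambda=0,\ 1\leq y\leq2,\ w=\dist(y,D)\}.
$$
For $F=(y(y^2+\lambda^2-1)\psi,\lambda w)$ the unit circle $\cC$ is a component of $\cS_Y$ with $\beta(\cC)=4$, and the Crandall-Rabinowitz conditions hold at both of its trivial points. The zero set
of $\psi$ is connected and lies in $\cC_X$. Hence the whole arc $\cC\cap\{|\lambda|\leq y\}$ belongs to $\ov{\cC_X\sm\cC}$. But its points with $\lambda\neq0$ are normally regular, so no symmetry is
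broken there.

\end{document}
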